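\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbf K}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\A}{\mathrm A}
\newcommand{\Sy}{\mathrm S}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cos}{Cos}
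\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Skew-morphisms of large order]{Skew-morphisms of large order and vertex-rotary maps of large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the finite groups with a core-free cyclic subgroup of order $k$ and index $n$, up to an index which is polynomial in $n/k$. This covers all skew products and all vertex-rotary maps on simple graphs. We then determine the graphs of order $n$ and valency greater than $n/3$ that have an orientably regular embedding, and the skew products of skew-morphisms of order greater than half the order of the group. Finally, we prove that a regular map on a twin-free simple graph has valency at most $n^{1/2+o(1)}$. The exponent $1/2$ is best possible.
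\end{abstract}

\maketitle

\section{Introduction}

All groups, graphs and maps in this paper are finite. Following Jajcay and \v Sir\'a\v n \cite{JS}, a permutation $\rho$ of a group $H$ is a \emph{skew-morphism} if it fixes $1$ and $\rho(gh)=\rho(g)\rho^{\pi(g)}(h)$ for some function $\pi\colon H\to\ZZ$ and all $g,h\in H$. Together with the left translations, $\rho$ generates the \emph{skew product}
\[G=HK,\quad\text{where $K=\gen\rho$ is core-free in $G$ and $H\cap K=1$,}\]
and every such factorization comes from a skew-morphism.

There are two easy ways to make $|\rho|$ comparable with $|H|$. Multiplication by a primitive element is an automorphism of order $q-1$ of the additive group of $\FF_q$, with skew product $\AGL(1,q)$. The factorization $\ZZ_m\wr\ZZ_2=\D_{2m}\ZZ_m$ gives a skew-morphism of order $m$ of a group of order $2m$.

The problem of determining skew-morphisms has mostly been attacked one family of groups at a time: see \cite{BH,CJT} for cyclic groups, \cite{HKK} for dihedral groups, \cite{DLYZ} for elementary abelian groups, and \cite{BCV,CDL} for monolithic and characteristically simple groups. Di, Guo and Li \cite{DGL} allow $H$ to be arbitrary and restrict the order of $\rho$ instead. They treat \emph{Hall skew-morphisms}, those with $\gcd(|\rho|,|H|)=1$, and describe $G$ modulo the core of $H$.

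With no hypothesis on $H\ne1$ or on $\rho$, the basic fact is that $|\rho|<|H|$. This is due to Horo\v sevski\u\i\ \cite{Hor} for automorphisms. In general it follows, as shown in \cite{CJT}, from Lucchini's theorem \cite{Luc} that a core-free cyclic subgroup of a non-trivial group is smaller than its index. The extreme case of that theorem is treated in \cite{LMS}, and Bors \cite{Bors1,Bors2} studies automorphisms whose order is a given fraction of $|H|$.

In this paper, we show that the two examples above account for all large cyclic core-free subgroups. We need neither a Hall condition nor a complement $H$. The second example is captured by the following notion.

\begin{definition}
Let $K$ be a core-free cyclic subgroup of $G$. A normal subgroup $N$ of $G$ is called \emph{square} if $|N|=|N\cap K|^2$.
\end{definition}

Our first main result is a structure theorem.

\begin{theorem}\label{thm:structure}
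There is an absolute constant $C$ with the following property. Let $K$ be a core-free cyclic subgroup of order $k$ and index $n$ in a group $G$. Then $G$ has a largest square normal subgroup $N$, which has a $G$-invariant series with factors of the form $\ZZ_p^2$, and
\[G/N=R{:}X,\]
where
\begin{itemize}
\item[\rm(1)] $R$ is the additive group of a direct sum of finite fields;
\item[\rm(2)] $\ov K=KN/N$ lies in $X$, and acts on $R$ as multiplication by units;
\item[\rm(3)] $|X:\ov K|\leqslant(2n/k)^C$.
\end{itemize}
\end{theorem}

Since the bound is polynomial, the theorem is informative throughout a range $k>n^{1-c}$, and not only for bounded $n/k$. For Hall skew-morphisms it describes a part of $H$ that lies inside the core.

\begin{corollary}\label{cor:skew}
Let $\rho$ be a skew-morphism of $H$, and let $b=(2|H|/|\rho|)^C$. Then the solvable radical of $H$ has index at most $b^2$. If $\rho$ is a Hall skew-morphism, then $H$ has a normal subgroup of index at most $b$ which is the additive group of a direct sum of finite fields, and on which $\rho$ is multiplication by a unit.
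\end{corollary}

We have not tried to optimize $C$. Example~\ref{ex:exponent} shows that $C\geqslant4$.

\begin{problem}
Find the least exponent for which Theorem~\ref{thm:structure} holds when $n/k$ is large.
\end{problem}

Next, we turn to maps. A map is \emph{$G$-vertex-rotary} if $G$ is an arc-regular group of automorphisms with cyclic vertex stabilizer $K=\gen\rho$. Then $G=\gen{\rho,z}$ for an involution $z$, and $(\rho,z)$ is called a \emph{rotary pair}. We consider only simple underlying graphs, so we always require $K$ to be core-free. The underlying graph is the coset graph $\Cos(G,K,KzK)$, of order $n=|G:K|$ and valency $k=|K|$. Conversely, each such graph has a vertex-rotary embedding, and indeed an orientably regular one \cite{GNSS,LPS}.

A long-standing problem is to decide which graphs arise in this way. It has been solved for complete graphs \cite{Biggs,JJ}, complete bipartite graphs \cite{Jones} and complete multipartite graphs \cite{DZ,ZD}; see also \cite{JonesP} for Paley graphs. We solve it for all graphs with $k>n/3$.

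Write $\Delta\times\Sigma$ for the direct product of two graphs. Write $\Sigma[\ov\KK_m]$ for the graph obtained from $\Sigma$ by replacing each vertex with $m$ independent vertices and each edge with $\KK_{m,m}$.

\begin{hypothesis}\label{hyp}
Let $R$ be a direct sum of finite fields, called its \emph{factors}. Let $S$ be a cyclic subgroup of $R^\times$ which contains $-1$ and generates $R$ additively. Let $(\Delta,G_\Delta,K_\Delta)$ be a row of the following table, with $\gcd(|K_\Delta|,|S|)=1$.
\[
\begin{array}{|lccc|}\hline
\Delta&\text{order}&G_\Delta&K_\Delta\\ \hline
\text{a vertex with a loop}&1&1&1\\
\text{the icosahedron}&12&\A_5&\ZZ_5\\
\text{the Shrikhande graph}&16&\ZZ_4^2{:}\ZZ_6&\ZZ_6\\
\text{the Hamming graph }\KK_4\,\square\,\KK_4&16&\ZZ_2^4{:}\ZZ_6&\ZZ_6\\ \hline
\end{array}
\]
Put $\Sigma=\Delta\times\Cay(R,S)$, a graph of valency $k_0=|K_\Delta||S|$. In the last three rows we allow $R=0$, and then $\Sigma=\Delta$. Call a prime $p$ \emph{admissible} if one of the following holds:
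\begin{itemize}
\item[\rm(i)] $p\nmid k_0$, and $R$ has a factor $\FF_2$, $\FF_3$ or $\FF_p$;
\item[\rm(ii)] $p\nmid k_0$, $p\equiv\pm1\pmod5$, and $R$ has a factor $\FF_5$ on which $S$ acts as $\{\pm1\}$;
\item[\rm(iii)] $p=2$, and $R$ has a factor $\FF_3$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{thm:graphs}
A connected simple graph of order $n$ and valency $k>n/3$ underlies a vertex-rotary map if and only if it is isomorphic to $\Sigma[\ov\KK_m]$, where $\Sigma$ is as in Hypothesis~$\ref{hyp}$ and every prime divisor of $m$ is admissible.
\end{theorem}

We remark that $k>n/3$ forces $|R^\times:S|\leqslant2$. If $S=R^\times$, then $\Cay(R,S)$ is a direct product of complete graphs. If $R$ is a field and the index is $2$, then it is a Paley graph. We do not enumerate the embeddings of these graphs. For $k>n/2$, however, we obtain the groups as well.

\begin{theorem}\label{thm:half}
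Let $K=\gen\rho$ be a core-free subgroup of $G\neq1$ with $|K|>|G:K|/2$. Then $\rho$ belongs to a rotary pair of $G$, and
\[G=G_0\times\AGL(1,2^{a_1})\times\dots\times\AGL(1,2^{a_r}),\qquad
K=K_0\times\ZZ_{2^{a_1}-1}\times\dots\times\ZZ_{2^{a_r}-1},\]
where $r\geqslant0$ and $a_i\geqslant2$. Either $G_0=1$, or $G_0$ is the rotation group, and $K_0$ a vertex stabilizer, of an orientably regular embedding of
\[\KK_q\ \text{($q$ an odd prime power)},\qquad \KK_p[\ov\KK_{p^e}]\ \text{($p\geqslant5$ prime)},\qquad\text{or}\qquad \KK_3[\ov\KK_m].\]
\end{theorem}

The groups $G_0$ are known from \cite{DZ,JJ,ZD}. Conversely, any such product in which the factors of $K$ have pairwise coprime orders has $K$ cyclic and core-free. Thus Theorem~\ref{thm:half} determines the skew products with $|\rho|>|H|/2$, and shows that each of these skew-morphisms comes from an orientably regular Cayley map of $H$.

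Finally, a map is \emph{regular} if its automorphism group is regular on flags; the surface need not be orientable. The complete graph $\KK_n$ underlies no regular map when $n>6$, see \cite{JJ,Wilson1}. Our last theorem extends this phenomenon to all graphs. Two vertices are \emph{twins} if they have the same neighbours.

\begin{theorem}\label{thm:regular}
For each $\eps>0$ there is a constant $C_\eps$ with the following property. If a regular map has a simple underlying graph of order $n$ and valency $k$, whose classes of twins have size $m$, then
\[k^2\leqslant C_\eps\,m\,n^{1+\eps}.\]
\end{theorem}

So a twin-free graph has $k\leqslant n^{1/2+o(1)}$. Example~\ref{ex:sharp} gives twin-free examples with $k=\sqrt n+1$.

The induction in Lemmas~\ref{lem:step} and~\ref{lem:defect} follows Lucchini's proof of his theorem. The classification of finite simple groups enters only through Lemma~\ref{lem:simple}.

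\section{Core-free cyclic subgroups and skew-morphisms}

In this section, we prove Theorem~\ref{thm:structure} and Corollary~\ref{cor:skew}.

Throughout the paper, $K=\gen\rho$ is a core-free subgroup of $G$ of order $k$ and index $n$. The symbol $C_\eps$ denotes a constant depending only on $\eps>0$, not always the same one. For $M\lhd G$, put
\[d(M)=|M|/|M\cap K|^2,\qquad d=d(G)=n/k.\]
Let $\wh M$ be the core of $MK$ in $G$, so that $\wh M=M(K\cap\wh M)$. We call $M$ \emph{closed} if $\wh M=M$. In that case $KM/M$ is core-free in $G/M$, and we apply the same notation to $G/M$. Counting orders gives
\begin{equation}\label{eq:mult}
d(\wh M)=d(M)/|\wh M:M|,\qquad d(M')=d(M)\,d(M'/M)\ \text{ for $M$ closed, $M\leqslant M'\lhd G$.}
\end{equation}
We call $G$ \emph{reduced} if it has no non-trivial square normal subgroup.

\begin{lemma}\label{lem:simple}
Let $E$ be a direct product of nonabelian simple groups, and let $L\leqslant\Aut(E)$ be cyclic. Then $|L|\leqslant C_\eps|E|^{1/3+\eps}$. If $E\ne1$, then $|L||L\cap E|\leqslant|E|/3$ unless $E=\A_5$ and $L=\ZZ_5$.
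\end{lemma}

\begin{proof}
Assume first that $E=T$ is simple. If $T=\PSL(2,q)$ with $q\geqslant5$, then $|L|\leqslant q+1$ by \cite[Theorem~2.16]{GMPS}, and $|L\cap T|\leqslant q$ for odd $q$. This gives $|L||L\cap T|\leqslant|T|/3$ for $q\geqslant7$. For $T=\A_5$, the product is $25$ if $L=\ZZ_5$, and at most $18$ otherwise.

In any other $T$, each abelian subgroup has order less than $|T|^{1/3}$ by \cite{Vdovin}. Hence $|L||L\cap T|\leqslant|T|/3$ as soon as $3|L:L\cap T|\leqslant|T|^{1/3}$. Since $|\Out(T)|\leqslant\log_2|T|$ (see \cite{Kohl}), this holds for $|T|\geqslant140000$. It holds for the eleven smaller groups by \cite{Atlas}. The same estimates show that $|L|\leqslant|T|^{1/3+\eps}$ for all but finitely many simple groups $T$.

In general, a generator $\alpha$ of $L$ permutes the simple factors. For each cycle, of length $\ell$ say, choose a factor $T$ in it, and let $L_T$ be the group induced on $T$ by $\gen{\alpha^\ell}$. Then $|L|$ is the least common multiple of the numbers $\ell|L_T|$, and $|L\cap E|\leqslant\prod|L_T\cap T|$. The first assertion follows, as $\ell\leqslant|T|^{(\ell-1)/3}$. Also $|L||L\cap E|/|E|\leqslant\prod\frac5{12}\ell|T|^{1-\ell}$, which is less than $1/3$ if $E$ is not simple.
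\end{proof}

\begin{lemma}\label{lem:step}
Let $E$ be a minimal normal subgroup of $G$, let $M=\wh E$, and let $L=M\cap K$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $E$ is abelian, $M=E{:}L$, each non-identity element of $L$ is fixed-point-free on $E$, and $d(M)=|E|/|L|>1$.
\item[\rm(b)] $M=\ZZ_p^e$ with $e\geqslant2$, $|L|=p$, and $d(M)=p^{e-2}$.
\item[\rm(c)] $E$ is nonabelian, $L$ is faithful on $E$, and $d(M)=|E|/(|L||L\cap E|)$. Either $d(M)\geqslant3$, or $M=\A_5$, $L=\ZZ_5$ and $d(M)=12/5$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $M/E$ is cyclic, $EL_0\lhd G$ for every $L_0\leqslant L$. Suppose that $E$ is nonabelian. Then $C_M(E)$ is cyclic and normal in $G$. So its subgroup $C_L(E)$ is normal in $G$, and hence trivial. Now (c) follows from Lemma~\ref{lem:simple}.

Suppose that $E$ is a $p$-group, and write $L=L_p\times L_{p'}$. The normal $p$-subgroup $P=EL_p$ centralizes $E$, so it is abelian. Its $p$-th powers form a normal subgroup of $G$ inside $K$. Thus $P$ is elementary abelian.

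If $1\ne L_0\leqslant L_{p'}$, then $C_E(L_0)\lhd G$. It is not $E$, since otherwise $L_0$ would be characteristic in $EL_0$. So $C_E(L_0)=1$. If $L_{p'}\ne1$, it follows that $L_p=C_P(EL_{p'})\lhd G$, and so $L_p=1$. Therefore (a) holds if $L_p=1$, and (b) holds otherwise.
\end{proof}

We call such a subgroup $M$ a \emph{step}. Repeating the construction in $G/M$, we obtain a \emph{chain} $1=M_0<\dots<M_s=G$ of closed subgroups in which $M_i/M_{i-1}$ is a step of $G/M_{i-1}$. By \eqref{eq:mult}, $d$ is the product of the numbers $d(M_i/M_{i-1})$. The only square steps are those of type (b) with $e=2$.

\begin{lemma}\label{lem:defect}
\begin{itemize}
\item[\rm(1)] We have $d(M)\geqslant1$ for all $M\lhd G$, and $d>1$ if $G\ne1$. If $M$ is closed, then $d(M)\leqslant d$ and $d(G/M)\leqslant d$.
\item[\rm(2)] A square normal subgroup is closed, and has a $G$-invariant series with factors of the form $\ZZ_p^2$.
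\item[\rm(3)] There is a largest square normal subgroup $N$. The group $G/N$ is reduced, and $d(G/N)=d$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $K$ by $K\cap M$ does not change $d(M)$, and makes $M$ closed. There is then a chain through $M$. So $d(M)\geqslant1$, with equality only if all steps below $M$ are square. The last step of a chain is not of type (b), since the image of $K$ is core-free. Together with \eqref{eq:mult}, this proves (1) and (2).

Let $N_1$ and $N_2$ be square, and let $L_i=N_i\cap K$. By (1), $|N_1\cap N_2|\geqslant|L_1\cap L_2|^2$. Hence $|N_1N_2|\leqslant|L_1L_2|^2$, and $N_1N_2$ is square. The rest of (3) follows from \eqref{eq:mult}.
\end{proof}

In a reduced group, the exponent $2$ improves to almost $3$ for nilpotent normal subgroups.

\begin{lemma}\label{lem:cube}
If $G$ is reduced and $B\lhd G$ is nilpotent, then $|B\cap K|^3\leqslant C_\eps|B|^{1+\eps}$.
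\end{lemma}

\begin{proof}
Let $W$ be a normal $p$-subgroup of $G$ which is regular or powerful. We claim that $|W\cap K|^3\leqslant|W|$. The subgroup $W^p$ is again regular or powerful, and $|W\cap K|\leqslant p|W^p\cap K|$. By induction, it suffices to show that $|W:W^p|\geqslant p^3$ when $W\cap K\ne1$.

The set $\Omega=\{x\in W\mid x^p=1\}$ has size $|W:W^p|$, see \cite[III.10]{Huppert} and \cite{FA}. It contains the subgroup of order $p$ of $K$, and also a different conjugate of it. One of these two, together with a central subgroup of $W$ of order $p$, generates a subgroup $\ZZ_p^2$ inside $\Omega$. If $|\Omega|\leqslant p^2$, then $\Omega$ is this subgroup, so it is a square normal subgroup of $G$. This is a contradiction, and the claim follows.

Now let $P$ be a Sylow subgroup of $B$, of order $p^r$. If $r\leqslant p$, then $P$ is regular, and $|P\cap K|^3\leqslant|P|$. Suppose that $r>p$. Let $V$ be the intersection of the kernels of all homomorphisms $P\to\GL(r,p)$, and let $W=V$ for odd $p$ and $W=V^2$ for $p=2$. By \cite[Proposition~2.12]{DDMS}, each $r$-generator normal subgroup of $P$ contained in $W$ is powerfully embedded in $W$. So $W$ is powerful. It is characteristic in $P$, and $P/W$ has exponent at most $p^2r<r^3$. Hence $|P\cap K|^3\leqslant r^9|P|$.

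Finally, $r^9\leqslant|P|^\eps$ unless $r$, and hence also $p$, is bounded in terms of $\eps$. The lemma follows on multiplying over all $p$.
\end{proof}

From now on, $F$ is the Fitting subgroup of $G$, with Sylow subgroups $O_p$, and $V_p=O_p/\Phi(O_p)$. We put $Z=K\cap F$, and let $D$ be the normal closure of $Z$ in $G$.

\begin{lemma}\label{lem:fitting}
Let $t\in K\cap\wh F$, and for each prime $p$ let $t_p$ be the $p'$-part of $t$.
\begin{itemize}
\item[\rm(1)] The group $G$ normalizes the group induced by $\gen{t_p}$ on $V_p$, and $t_p$ centralizes the image of $D\cap O_p$ in $V_p$.
\item[\rm(2)] The order of $t$ modulo $F$ is the least common multiple of the orders of the $t_p$ on the $V_p$.
\item[\rm(3)] We have $d(D)\leqslant d(\wh F)\leqslant d$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\wh F/F$ is cyclic, $F\gen{t_p}\lhd G$. Also $F$ centralizes $V_p$. This gives the first part of (1). Hence $C_{V_p}(t_p)$ is $G$-invariant. It contains the image of $Z\cap O_p$, so (1) holds.

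Suppose that each $t_p$ centralizes $V_p$. Then $t_p$ centralizes $O_p$, so the normal subgroup $F\gen t$ is nilpotent, and $t\in F$. The converse is clear. Applying this to the powers of $t$ gives (2).

Let $t$ generate $K\cap\wh F$. By (2) and (1), $|\wh F:F|\leqslant\prod_p|[V_p,t_p]|\leqslant|F:D|$. So $d(\wh F)=d(F)/|\wh F:F|\geqslant d(D)$, which proves (3).
\end{proof}

We are now ready for the structure theorem. We shall use Horo\v sevski\u\i's theorem \cite{Hor} that the order of an automorphism does not exceed the order of the group.

\begin{proof}[\bf Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:defect}, we may assume that $G$ is reduced. Write $x\preceq y$ if $x\leqslant(2d)^cy$ for an absolute constant $c$. By Lemmas~\ref{lem:cube} and~\ref{lem:fitting},
\[|Z|^3\preceq|D|^{6/5}\leqslant(d|Z|^2)^{6/5},\]
and so $|Z|\preceq1$.

{\bf(1).} We show that $|G:FK|\preceq1$. Let $Y=FC_G(F)$ and $L=K\cap Y$. The group $Y/F\cong C_G(F)/Z(F)$ has no non-trivial abelian normal subgroup, so it acts faithfully on its socle. By Lemma~\ref{lem:simple}, $|L|\preceq|Y:F|^{2/5}$. Since $C_K(F)\leqslant L$, we also have $k\leqslant|F||L|$. Therefore
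\[d=\frac{|G:YK|\,|Y:F|\,|F|}{k|L|}\geqslant\frac{|G:YK|\,|Y:F|}{|L|^2}\succeq|G:YK|\,|Y:F|^{1/5},\]
and $|G:FK|\leqslant|G:YK||Y:F|\preceq1$.

{\bf(2).} Next, we find the fields. From $d(\wh F)\leqslant d$ we get $|F|\preceq|\wh F:F|$. By Lemma~\ref{lem:fitting}\,(2), $|\wh F:F|\leqslant|F:\Phi(F)|$, and so $|\Phi(F)|\preceq1$. Let $\gen t$ be the centralizer of $\Phi(F)$ in $K\cap\wh F$. It has index at most $|\Phi(F)|$ there, so
\begin{equation}\label{eq:t}
|F|\preceq|F\gen t:F|.
\end{equation}

Regard $V_p$ as a semisimple $\gen{t_p}$-module. Let $U_p$ be the sum of those irreducible submodules which have multiplicity one and whose duals do not occur in $V_p$. Let $U_p'$ be the sum of the remaining homogeneous components. Both are $G$-invariant by Lemma~\ref{lem:fitting}\,(1). As $\rho$ commutes with $t_p$, each irreducible summand of $U_p$ is a field on which $\rho$ acts as a multiplication.

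The module $U_p'$ is a direct sum of pieces $W$ of three kinds: a homogeneous component of multiplicity at least $2$, a pair of dual components, or a self-dual irreducible module. The order of $t_p$ on $W$ is at most $|W|^{1/2}$ in the first two cases. In the third case it divides $|W|^{1/2}+1$, or else $\dim W=1$ and $t_p=\pm1$. So $t_p$ has order at most $|U_p'|^{4/5}$ on $U'_p$.

{\bf(3).} We lift $U_p$ to a normal subgroup. Let $\wt U_p$ be its preimage in $O_p$, and put $R_p=[\wt U_p,t_p]$ and $Y_p=[O_p,t_p]$. The normal subgroup $C_G(\Phi(F))$ contains $t_p$, and hence $Y_p$. So commutation in $Y_p$ induces a $t_p$-invariant bilinear map on $[V_p,t_p]$, whose values are fixed by $t_p$. By the choice of $U_p$, this map vanishes when one argument is in $U_p$. Thus $R_p\leqslant Z(Y_p)$.

By coprime action, $t_p$ has no non-trivial fixed point on the abelian group $R_p=[R_p,t_p]$. Hence $R_p\cap\Phi(F)=1$ and $R_p\cong U_p$. Further, $O_p=Y_pC_{O_p}(t_p)$ normalizes $R_p$. For $g\in G$, the groups induced on $O_p$ by $\gen{t_p}$ and $\gen{t_p^g}$ are Hall $p'$-subgroups of the group induced by $F\gen{t_p}$. So they are conjugate under $O_p$, and therefore $R_p^g=R_p$.

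{\bf(4).} Let $R=\prod R_p$, and let $J$ be the product of the preimages of the $U_p'$. Then $F=R\times J$ with $R,J\lhd G$, and $Z\leqslant J$. By Lemma~\ref{lem:fitting}\,(2), $|F\gen t:F|\leqslant|R||J|^{4/5}$. So \eqref{eq:t} gives $|J|\preceq1$.

Since $C_R(t)=1$, all elements of $Rt$ are conjugate under $R$. Hence all complements to $F/J$ in $F\gen t/J$ are conjugate. By the Frattini argument, $G=R{:}X$ with $X=N_G(J\gen t)\geqslant K$. Finally, $|X:K|=|G:FK||J:Z|\preceq1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:skew}]
Apply Theorem~\ref{thm:structure} to $G=HK$. By Lemma~\ref{lem:defect}\,(1), the core $X_0$ of $\ov K$ in $X$ has index at most $b^2$ in $X$. The preimage of $RX_0$ is a solvable normal subgroup of $G$, and it meets $H$ in a subgroup of index at most $b^2$.

Suppose that $\gcd(n,k)=1$. Since $|N\cap K|$ divides both $n$ and $k$, we have $N=1$. Since $|R|$ divides $n$, the normal subgroup $R$ lies in the Hall subgroup $H$, with index $|X:K|$. On $R$, the skew-morphism is conjugation by $\rho$.
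\end{proof}

\begin{example}\label{ex:exponent}
Let $A=\FF_{p^2}[x]/(x^2)$, let $K=\FF_{p^2}^\times\times\gen{1+x}$, and let $G=A{:}K$. Then $n=p^4$ and $k=p(p^2-1)$. The only minimal normal subgroup is $xA$, which has order $p^2$ and meets $K$ trivially. So $N=1$. Since $xA\leqslant\Phi(O_p)\leqslant\Phi(G)$, the group $xA$ has no complement in $G$. On the other hand, $R\leqslant A$, and $R$ is centralized by $1+x$, so $R\leqslant xA$. Hence $R=0$ and $|X:K|=p^4$, while $n/k$ is asymptotic to $p$. \qed
\end{example}

\section{Vertex-rotary maps of large valency}

In this section, we prove Theorems~\ref{thm:graphs} and~\ref{thm:half} by a series of lemmas.

Let $(\rho,z)$ be a rotary pair of $G$, and let $\Gamma=\Cos(G,K,KzK)$. Then $K\cap K^z=1$, since this subgroup is normalized by $\rho$ and $z$. Square subgroups have a simple meaning for $\Gamma$.

\begin{lemma}\label{lem:lex}
Let $N$ be a square normal subgroup of order $m^2$, and let $\gen\sigma=N\cap K$. Then $N=\gen\sigma\gen{\sigma^z}$, and $\Gamma\cong\Sigma[\ov\KK_m]$, where $\Sigma$ is the graph of the induced rotary pair of $G/N$.
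\end{lemma}

\begin{proof}
The first statement follows from $K\cap K^z=1$. By Lemma~\ref{lem:defect}, $KN/N$ is core-free in $G/N\ne1$, so $z\notin KN$. The $N$-orbits on vertices have size $m$. An arc has $m^2$ images under $N$, so two adjacent orbits are completely joined.
\end{proof}

\begin{example}\label{ex:ring}
Let $A\ne0$ be a finite commutative ring, let $S=\gen s\leqslant A^\times$, and let $\rho\colon x\mapsto sx$ in $A{:}S$. Suppose that $z\colon x\mapsto a+ux$ completes a rotary pair. Then $aS$ generates $A$ additively. So $a$ is a unit, $S$ generates $A$ additively, and $z^2=1$ gives $u=-1$. The graph is isomorphic to $\Cay(A,S)$. Conversely, if $-1\in S$ and $S$ generates $A$ additively, then $z\colon x\mapsto1-x$ completes a rotary pair. For fields this is the construction of Biggs \cite{Biggs}.

Let $\omega^2+\omega+1=0$. Taking $A=\ZZ_4[\omega]$ and $s=-\omega$ gives the Shrikhande graph. Taking $A=\FF_4[x]/(x^2)$ and $s=\omega(1+x)$ gives $\KK_4\,\square\,\KK_4$. Each rotary pair of $\A_5$ with $|\rho|=5$ gives the icosahedron. \qed
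\end{example}

If $G=G_1\times G_2$ and $K=K_1\times K_2$, then $KzK$ is a product of two double cosets. So $\Gamma$ is a direct product of coset graphs, as in \cite[Section~3]{DGL}. In Hypothesis~\ref{hyp}, $G_\Delta$ is generated by the conjugates of $K_\Delta$, and $|K_\Delta|$ is coprime to $|S|$. Hence the pairs of Example~\ref{ex: ring} combine to a rotary pair of $G_\Delta\times(R{:}S)$ with graph $\Sigma$.
\label{ex: ring}

Call a rotary pair \emph{standard} if its graph is a graph $\Sigma$ of Hypothesis~\ref{hyp}, and either
\begin{itemize}
\item[(I)] $G=G_\Delta\times(R{:}S)$ and $K=K_\Delta\times S$; or
\item[(II)] $G_\Delta=1$, $R=R_0\oplus\FF_2$, $K=S=R_0^\times$, and $R_0{:}K$ is a subgroup of index $2$ in $G$ which does not contain $N_G(K)$.
\end{itemize}

\begin{lemma}\label{lem:Z=1}
Let $G$ be reduced, with $d<3$ and $Z=1$. Then each rotary pair $(\rho,z)$ is standard.
\end{lemma}

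\begin{proof}
{\bf(1).} Assume that $C_G(F)\leqslant F$. Then $K$ is faithful on $F$, so $k\leqslant|F|$. As $d=|G:FK||F|/k$, we have $|G:FK|\leqslant2$ and $\wh F=FK$. So Lemma~\ref{lem:fitting} applies with $t=\rho$.

Let $W_1,\dots,W_r$ be the non-trivial irreducible summands of the $\gen{t_p}$-modules $V_p$, taken over all $p$. Put $R_0=\bigoplus W_i$ and $f=|F|/|R_0|$. Then $k$ is the least common multiple of the orders induced on the $W_i$, and
\[d=|G:FK|\cdot f\cdot|R_0|/k.\]
If $W_i\cong W_j$ with $i\ne j$, then $|R_0|/k\geqslant|W_i|^2/(|W_i|-1)>3$, which is impossible. So each $W_i$ is a field on which $K$ acts by multiplication, and $K\leqslant R_0^\times$. It follows that $|G:FK|f\leqslant2$, and that $K=R_0^\times$ if equality holds.

If $G=FK$ and $\Phi(F)=1$, then $F$ is $R_0$ or $R_0\oplus\FF_2$, and (I) holds by Example~\ref{ex:ring}.

Suppose that $|G:FK|=2$, so that $F=R_0$. As $C_F(K)=1$, all complements to $F$ in $FK$ are conjugate, and hence $N_G(K)\not\leqslant FK$. The graph is bipartite, and $FK$ acts on each part as it does on $R_0$. The only regular orbit of $K$ on $R_0$ is $R_0^\times$. Thus $\Gamma\cong\Cay(R_0,R_0^\times)\times\KK_2$, and (II) holds.

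Suppose finally that $|\Phi(F)|=2$. Then $G=FK$, and $O_2=[O_2,t_2]$ has a non-trivial fixed point, so it is nonabelian. Commutation therefore pairs some $W_i$ with a dual $W_j$. As $K=R_0^\times$ is cyclic, the orders $|W_i|-1$ are pairwise coprime. So $i=j$, and $|W_i|-1\leqslant|W_i|^{1/2}+1$ gives $|W_i|=4$. Thus $O_2/[Z(O_2),t_2]\cong Q_8$, and $G$ maps onto $\SL(2,3)$ with $\rho$ mapping to an element of order $3$. But such an element and the unique involution do not generate $\SL(2,3)$.

{\bf(2).} Assume that $C_G(F)\not\leqslant F$. Then $C_G(F)/Z(F)$ contains a nonabelian minimal normal subgroup of $G/Z(F)$. Every chain has a corresponding step of type (c), so this subgroup is $\A_5$. Hence $G$ has a normal subgroup $E\cong\A_5$ or $\SL(2,5)$.

In the latter case, the step $\wh{Z(E)}$ is not square, so it contributes a factor $2$ to $d$. Then $d\geqslant24/5$, a contradiction. So $E\cong\A_5$, and $K\cap E=\ZZ_5$ by Lemma~\ref{lem:step}. Hence $K\leqslant\ZZ_5\times C_G(E)$. The subgroup $E\times C_G(E)$ contains $K$ and has index at most $2$. Since $d(G/E)<2$, it equals $G$ by Lemma~\ref{lem:defect}\,(1). Now $C_G(E)$ is reduced and solvable, and part (1) applies to it unless it is trivial. As $d(C_G(E))<2$, case (I) holds.
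\end{proof}

We next examine a square normal subgroup $N=\gen\sigma\gen{\sigma^z}$ of order $m^2$. Being a product of two cyclic groups, $N$ is supersolvable \cite[VI.10.1]{Huppert}. For a prime $p\mid m$, let $N_{\geqslant p}$ and $N_{>p}$ be its normal Hall subgroups for the indicated sets of primes. Let $W_p\cong\FF_p^2$ be the Frattini quotient of $N_{\geqslant p}/N_{>p}$. The $p$-part of $\sigma$ spans a line $\ell$ in $W_p$, which $K$ fixes pointwise, and $W_p=\ell\oplus\ell^z$. Let $\Lambda_p$ be the $G$-orbit of $\ell$.

\begin{lemma}\label{lem:lines}
Let $d<3$, and let $p\mid m$. Then $N$ acts trivially on $\Lambda_p$, and one of the following holds:
\begin{itemize}
\item[\rm(1)] $|\Lambda_p|=2$;
\item[\rm(2)] $|\Lambda_p|=p>2$, $G$ induces a subgroup of $\AGL(1,p)$ on $\Lambda_p$, and $\rho^{p-1}$ centralizes $W_p$;
\item[\rm(3)] $|\Lambda_p|=h\in\{3,5\}$, $G$ induces $\D_{2h}$ on $W_p$, and $\rho$ induces an involution; if $h=5$, then $p\equiv\pm1\pmod5$.
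\end{itemize}
Moreover, if $KN/N$ has a subgroup of order $p$, then its normalizer in $G/N$ fixes $\ell$.
\end{lemma}

\begin{proof}
By supersolvability and Maschke's theorem, $N$ induces an abelian group on $W_p$. If this group is non-trivial, then $\sigma$ acts non-trivially, so $\ell$ is its fixed space. In any case $N$ fixes $\ell$, and hence every line in $\Lambda_p$.

Let $X\leqslant\GL(2,p)$ be the image of $G$, and let $j$ be the order of $\rho$ in $X$. The image of $K$ is core-free, because its core fixes $\ell$ and $\ell^z$ pointwise. So $|X|<3j^2$ by Lemma~\ref{lem:defect}\,(1). Assume that $|\Lambda_p|>2$.

Suppose that $X$ fixes a line. It acts on the other $p$ lines as a subgroup of $\AGL(1,p)$. If this subgroup were cyclic, then $\rho$ would act trivially on $\Lambda_p$, giving $|\Lambda_p|=2$. So it contains the translations. As $\rho$ fixes two lines, (2) holds.

Suppose that $X$ is irreducible. If $j\leqslant2$, then $X$ is dihedral of order less than $12$. For $X=\D_8$, the central involution is scalar and $|\Lambda_p|=2$. So (3) holds.

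Let $j\geqslant3$, so that $p$ is odd. We apply Dickson's list \cite[II.8.27]{Huppert} to the image $\ov X$ of $X$ in $\PGL(2,p)$, in which $\rho$ still has order $j$. If $\ov X$ is cyclic or dihedral, then $\gen\rho$ is normal in it. Then $\rho$ fixes all lines of $\Lambda_p$, which is impossible. Otherwise $\ov X$ contains a four-group, so $-1\in X$ and $2|\ov X|<3j^2$. This excludes $\Sy_4$ (where $j\leqslant4$), $\A_5$ (where $j\leqslant5$), $\PSL(2,p)$ with $p\geqslant5$ (where $j\leqslant p$), and $\PGL(2,p)$. So $\ov X=\A_4$ and $|X|=24$. Then $-1$ is the only involution in $X$, contradicting $\ell^z\ne\ell$.

For the last statement, let $y\in K$ be a $p$-element of order $p$ modulo $N$. We may factor out the kernel of $N_{\geqslant p}\to W_p$. Then $Q=W_p\gen y$ is a Sylow subgroup of $N\gen y$. It has order $p^3$, is non-cyclic, and is generated by $y$ and $\ell^z$. So $\Phi(Q)=\gen{y^p}=\ell$. By the Frattini argument, the normalizer of $N\gen y$ lies in $NN_G(Q)$, which fixes $\ell$.
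\end{proof}

\begin{lemma}\label{lem:admissible}
Let $d<3$, and suppose that the rotary pair of $G/N$ is standard. Then every prime $p\mid m$ is admissible.
\end{lemma}

\begin{proof}
Let $\ov G=G/N$ act on $\Lambda_p$. Since $S$ generates $R$ additively, each $S$-invariant subgroup of $R$ is a sum of factors.

Suppose that $|\Lambda_p|=2$. The stabilizer of $\ell$ is the unique subgroup of index $2$ containing $\ov K$. In case (I) it contains $G_\Delta$, so $R$ has a factor $\FF_2$, which is central and moves $\ell$. Thus in both cases $R$ has a factor $\FF_2$, and $N_{\ov G}(\ov K)$ moves $\ell$. So $p\nmid k_0$ by Lemma~\ref{lem:lines}.

Otherwise $\ov G$ induces a solvable group of odd prime degree $h$. The normal subgroup $\A_5$, $\ZZ_4^2$ or $\ZZ_2^4$ of $G_\Delta$, if present, acts trivially. In case (II), the subgroup $R_0{:}\ov K$ is transitive. As $\ov K$ fixes $\ell$, it follows that $R$ has a factor $\FF_h$ which is transitive on $\Lambda_p$. By Lemma~\ref{lem:lines}, either $h\in\{3,p\}$, or $h=5$, $p\equiv\pm1\pmod5$, and $S$ acts on $\FF_5$ as $\{\pm1\}$. If $p\mid k_0$, then the subgroup of order $p$ of $\ov K$ does not centralize $\FF_h$, again by Lemma~\ref{lem:lines}. So $p\mid h-1$, which gives $(p,h)=(2,3)$.
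\end{proof}

The next lemma splits off fields of characteristic $2$. We write $\AGL(1,R)=R{:}R^\times$.

\begin{lemma}\label{lem:split}
Let $M$ be closed, with $G/M=\ov G_0\times\AGL(1,R)$ and $KM/M=\ov K_0\times R^\times$. Here $R$ is a direct sum of fields of characteristic $2$, with no factor $\FF_2$, and with no factor $\FF_4$ if $|M|$ is even. Suppose that $\gcd(|R^\times|,|M|)=1$, and that the subgroup $L\leqslant K$ of order $|R^\times|$ centralizes $M$. Then $G=G_0\times B$ and $K=(K\cap G_0)\times L$, where $L<B\cong\AGL(1,R)$ and $G_0/M=\ov G_0$.
\end{lemma}

\begin{proof}
The normal closure $B$ of $L$ centralizes $M$ and maps onto $\AGL(1,R)$. Let $Y$ be the preimage of $R$ in $B$. Then $B=Y{:}L$ with $\gcd(|Y|,|L|)=1$. All $G$-conjugates of $L$ are conjugate under $Y$, so $Y=[Y,L]$.

Commutation in $Y$ induces an $L$-invariant bilinear map from $R\times R$ to the $2$-part of $Y\cap M$, on which $L$ acts trivially. As in Lemma~\ref{lem:Z=1}, two factors of $R$ can be dual only if both are $\FF_4$. So $Y$ is abelian, and $Y\cap M\leqslant C_Y(L)=1$. Thus $B\cong\AGL(1,R)$ has trivial centre, and $G$ induces only inner automorphisms on $B\cong BM/M$. Take $G_0=C_G(B)$, and note that $K\leqslant C_G(L)=G_0\times L$.
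\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:half}]
Here $d<2$. We first show, by induction along a chain, that $K$ has a regular orbit on $[G:K]$. Let $M$ be a step, and let $L=M\cap K$. Let $\Omega$ be the preimage in $[G:K]$ of a regular orbit of $KM/M$. It is a union of $M$-orbits, $|\Omega|=n/d(G/M)>n/2$, and the stabilizer in $K$ of a point of $\Omega$ lies in $L$.

The step is not of type (c). In type (a), $L$ fixes one point of each $M$-orbit and is semiregular on the others. In type (b), $L$ has prime order and fixes $|N_G(L):K|\leqslant n/2$ points. In both cases, some point of $\Omega$ has trivial stabilizer.

A regular suborbit has length $k>n/2$. So it is self-paired, and its orbital graph is connected. An element $z$ reversing a suitable arc then gives a rotary pair $(\rho,z)$.

Let $N$ be the largest square normal subgroup, of order $m^2$. In the reduced group $G/N$, a non-trivial nilpotent normal subgroup $B$ has $d(B)\geqslant2$. So $Z=1$ in $G/N$ by Lemma~\ref{lem:fitting}\,(3). By Lemma~\ref{lem:Z=1} and $d<2$, we have $G/N=\AGL(1,R)$, where $R^\times$ is cyclic and $R$ has no factor $\FF_2$. At most one factor of $R$ has odd order. If $N=1$, we are done.

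Let $N\ne1$. By Lemma~\ref{lem:admissible}, $R=\FF_h\oplus R'$, where $h$ is an odd prime and $R'$ has characteristic $2$. Moreover, $m$ is coprime to $|R'^\times|$, and is a power of $h$ if $h\geqslant5$. If $h=3$, then $R'$ has no factor $\FF_4$, as $d<2$.

Case (1) of Lemma~\ref{lem:lines} does not occur. Since $|R'^\times|$ is coprime to $h-1$, the subgroup of $K$ of this order centralizes every $W_p$. So it centralizes $N$, by coprime action. Lemma~\ref{lem:split} now gives $G=G_0\times\AGL(1,R')$, and the graph of $G_0$ is $\KK_h[\ov\KK_m]$ by Lemma~\ref{lem:lex}.
\end{proof}

The two graphs of order $16$ come from the remaining reduced case.

\begin{lemma}\label{lem:Z>1}
Let $G$ be reduced, with $d<3$ and $Z\ne1$. Then each rotary pair $(\rho,z)$ is standard.
\end{lemma}

\begin{proof}
Each prime dividing $|D|$ divides the integer $d(D)$, since $G$ is reduced. As $d(D)<3$, the group $D$ is a $2$-group with $d(D)=2$. By \eqref{eq:mult} it is closed, since $\wh D$ is not square. So $d(G/D)<3/2$. By Lemma~\ref{lem:defect}\,(1), no subgroup of index $2$ or $3$ contains $DK$.

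Take a chain through $D$. Suppose that a step below $D$ is square, and so isomorphic to $\ZZ_2^2$. The stabilizer of its intersection with the image of $K$ has index $2$ or $3$ in $G$. This stabilizer contains $K$. It also contains $D$, because $D$ is a normal $2$-subgroup generated by conjugates of $Z$. This is impossible. So $D$ is a single step, with $D=\ZZ_2^3$ and $Z=\gen v$ of order $2$.

The conjugates of $v$ span $D$, so $K$ has core-free image in $G/C_G(D)\leqslant\GL(3,2)$. The only group in Theorem~\ref{thm:half} with $d<3/2$ that embeds in $\GL(3,2)$ is $\A_4=\AGL(1,4)$. Hence $G/C_G(D)=\A_4$, and $v$ has four conjugates. Their product is fixed by $\A_4$, so it is trivial. Thus these conjugates form $D\setminus E$, where $E=[D,G]$ has order $4$.

Now apply Theorem~\ref{thm:half} to $G/D$. Its factor $G_0$ has cyclic Sylow $2$-subgroups, since $d(G/D)<3/2$. So $G/D=\A_4\times\AGL(1,R)\times G_0$, where $R$ has characteristic $2$ and the last two factors centralize $D$.

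Suppose that $G_0\ne1$. Then $|K_0|$ is even, so there is $y\in K$ with $y^2=v$ whose image lies in $G_0$. The abelian group $D\gen y$ is normalized by the preimage of $\A_4$, and its subgroup of squares is $\gen v$. This is a contradiction. So $G_0=1$. By Lemma~\ref{lem:split}, $G=G_1\times\AGL(1,R)$, where $G_1/D=\A_4$ and $K\cap G_1=\gen v\times\gen t$ with $|t|=3$.

Let $P$ be the Sylow $2$-subgroup of $G_1$. Then $P/E$ is $Q_8$ or $\ZZ_2^3$. An element of $P\setminus D$ centralizes no element of $D\setminus E$, so its square lies in $E$. Hence $P/E=\ZZ_2^3$. The preimage $Q$ of $[P/E,t]$ has order $16$, and $G_1=Q{:}\ZZ_6$. The element $t$ is fixed-point-free on $Q$, and $|Q'|\leqslant2$. So $Q$ is abelian, and is $\ZZ_4^2$ or $\ZZ_2^4$.

If $Q=\ZZ_4^2$, then $Q\cong\ZZ_4[\omega]$, and Example~\ref{ex:ring} gives the Shrikhande graph. If $Q=\ZZ_2^4$, then $t$ makes $Q$ a plane over $\FF_4$. A generating $\ZZ_6$-orbit consists of the non-zero vectors of two lines, which gives $\KK_4\,\square\,\KK_4$.
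\end{proof}

It remains to construct the square extensions.

\begin{example}\label{ex:extensions}
Let $m=p^e$. In each case below, $\wt X$ maps onto $X$ with kernel $N$ of order $m^2$, and any given rotary pair of $X$ of the stated kind lifts to $(\wt\rho,\wt z)$. The group $\gen{\wt\rho}\cap N$ has order $m$, and meets its conjugate under $\wt z$ trivially.
\begin{itemize}
\item[(1)] Let $X=\FF_2$, with $\rho=1$. Take $\wt X=\ZZ_m\wr\gen{\wt z}$ and $\wt\rho=(1,0)$.
\item[(2)] Let $X=\FF_3{:}\{\pm1\}=\Sy_3$, with $|\rho|=2$. Take $\wt X=(\ZZ_m^3/\gen{(1,1,1)}){:}\Sy_3$, with $\wt\rho=(1,0,0)\cdot(12)$ and $\wt z=(13)$.
\item[(3)] Let $X=\FF_p{:}S_p$, with $p$ odd and $\gen\rho=S_p$. Take $\wt X=\ZZ_{pm}{:}\wt S$, where $\wt S$ is the preimage of $S_p$ in the cyclic group $\ZZ_{pm}^\times$. Use the pairs of Example~\ref{ex:ring}.
\item[(4)] Let $X=\FF_5{:}\{\pm1\}$, with $|\rho|=2$ and $p\equiv\pm1\pmod5$. As $x^2+x-1$ has a root in $\ZZ_m$, the group $X$ has a reflection representation on $\ZZ_m^2$. Take $\wt X=\ZZ_m^2{:}X$, with $\wt z=z$ and $\wt\rho=u\rho$, where $u$ generates the fixed points of $\rho$. \qed
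\end{itemize}
\end{example}

\begin{proof}[\bf Proof of Theorem~\ref{thm:graphs}]
Let $(\rho,z)$ be a rotary pair with $d<3$, and let $N$ be the largest square normal subgroup. The pair of $G/N$ is standard by Lemmas~\ref{lem:Z=1} and~\ref{lem:Z>1}. So the graph has the stated form by Lemmas~\ref{lem:lex} and~\ref{lem:admissible}.

Conversely, we start with the standard pair of $G=G_\Delta\times(R{:}S)$, and treat the prime powers $p^e$ exactly dividing $m$ one at a time. As $p$ is admissible, $G$ has a quotient $X$ as in Example~\ref{ex:extensions} such that the kernel of $K\to X$ has order prime to $p$. This is clear in cases (i) and (ii). In case (iii), the inequality $k>n/3$ forces $G_\Delta=1$ and $S=R^\times$, so $k_0/2$ is odd.

Let $G^*$ be the fibre product of $G$ and $\wt X$ over $X$, as in the parallel product of maps \cite{Wilson2}. Put $\rho^*=(\rho,\wt\rho)$ and $z^*=(z,\wt z)$. The kernel $N$ of $G^*\to G$ has order $p^{2e}$. The subgroup $\gen{\rho^*}\cap N$ has order $p^e$, and meets its conjugate under $z^*$ trivially. Hence $G^*=\gen{\rho^*,z^*}$, the subgroup $\gen{\rho^*}$ is core-free, and $N$ is square. By Lemma~\ref{lem:lex}, the new graph is $\Sigma[\ov\KK_{p^e}]$. The valency has only been multiplied by $p^e$, so we can repeat the construction with $G^*$ and the next prime.
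\end{proof}

\section{Regular maps}

In this section, we prove Theorem~\ref{thm:regular}. A reflection inverts $\rho$, and the following lemma turns this into a bound on the action of $\rho$ on chief factors.

\begin{lemma}\label{lem:real}
If $g\in\GL(e,p)$ is conjugate to $g^{-1}$, then $|g|\leqslant12p^{\lfloor e/2\rfloor}$.
\end{lemma}

\begin{proof}
Write the minimal polynomial as $\prod f_i^{b_i}$, with the $f_i$ pairwise coprime. Each $f_i$ is either $x\pm1$, in which case we put $m_i=0$, or has degree $2m_i$ and is a self-reciprocal irreducible polynomial or the product of an irreducible polynomial and its reciprocal. In the latter cases, the roots of $f_i$ have order dividing $p^{m_i}\pm1$. So the $p'$-part of $|g|$ is at most
\[2\prod_{j\geqslant1}(1+p^{-j})\cdot p^{\sum m_i}\leqslant6p^{\sum m_i}.\]
With $b=\max b_i$, the $p$-part is $p^{\lceil\log_pb\rceil}\leqslant2p^{\lfloor b/2\rfloor}$. Finally, $\sum m_i+\lfloor b/2\rfloor\leqslant\lfloor e/2\rfloor$.
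\end{proof}

\begin{proposition}\label{prop:regular}
Let $G=\gen{r_0,r_1,r_2}$ with $r_i^2=(r_0r_2)^2=1$, and let $\rho=r_1r_2$. If $K=\gen\rho$ is core-free and $G$ is reduced, then $k^3\leqslant C_\eps|G|^{1+\eps}$.
\end{proposition}

\begin{proof}
Write $a\lesssim b$ if $a\leqslant C_\eps|G|^\eps b$ for every $\eps>0$. A constant factor for each prime divisor of $|G|$ may be absorbed in this notation.

{\bf(1).} Fix a chain of $G/\wh F$. Let $M=\wh E$ be one of its steps which is not square. If $E$ is abelian, then $\rho$ has order at most $144\,d(M)$ on $E$, by Lemmas~\ref{lem:step} and~\ref{lem:real}. If $E$ is nonabelian, then the order is at most $C_\eps|E|^{3\eps}d(M)$, by Lemmas~\ref{lem:simple} and~\ref{lem:step}. In both cases it is at most $|E|^{4\eps}d(M)$, unless $|E|$ is bounded in terms of $\eps$.

Let $u$ be the least common multiple of these orders, and let $w$ be the least common multiple of the orders of $\rho$ on the chief factors of $G$ in $F/D$. Chief factors of bounded size contribute a bounded factor to $u$ and $w$. Using Lemma~\ref{lem:real} for $w$, we obtain
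\begin{equation}\label{eq:uw}
u\lesssim d(G/\wh F),\qquad w^2\lesssim|F:D|,\qquad|\wh F:F|\leqslant w,
\end{equation}
where the last inequality comes from Lemma~\ref{lem:fitting}\,(1) and (2).

Put $x=\rho^{uw}$. Then $x$ centralizes all nonabelian chief factors, so it lies in the solvable radical of $G$. Moreover,
\begin{equation}\label{eq:fix}
\text{$x$ fixes a non-identity element of each chief factor of $G/D$ of non-prime order.}
\end{equation}
Indeed, if $x$ does not centralize such a factor, then that factor is isomorphic to a square step, which meets the image of $K$.

{\bf(2).} Let $D_p\ne1$ be a Sylow subgroup of $D$, and let $V=D_p/\Phi(D_p)$, of dimension $e=e_p$. As a $G$-module, $V$ is generated by a vector $v$ fixed by $\rho$. Let $o_p$ be the order of $x$ on the direct sum $V_0$ of the composition factors of $V$. We claim that
\[o_p\leqslant c\,p^{\max(e-3,0)}\]
for an absolute constant $c$. For $e\geqslant5$, this follows from Lemma~\ref{lem:real}. So we may assume that $e\leqslant4$ and $p\geqslant7$.

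On each composition factor, the solvable radical induces a solvable linear group of degree less than $p-1$ with no non-trivial normal $p$-subgroup. By \cite[Theorem~B]{HH}, this is a $p'$-group. So $x$ is semisimple on $V_0$, has eigenvalue $1$, and is conjugate to its inverse. Hence all its eigenvalues are $\pm1$, except for at most one pair $\lambda^{\pm1}$, and $\lambda$ has order dividing $p\pm1$. This proves the claim unless $e=3$ and $\lambda\ne\pm1$, which we now assume.

Suppose that $V$ is reducible. It has a $2$-dimensional composition factor $W$ on which $x$ has eigenvalues $\lambda^{\pm1}$. As $v$ generates $V$, the module $W$ is not a quotient of $V$. So it is a submodule without a complement. The elements $r_0$ and $r_2$ generate a group of order at most $2$ in $\PGL(W)$. Thus the irreducible group induced on $W$ is projectively cyclic or dihedral, and so is a $p'$-group. By Maschke's theorem, the kernel of $G$ on $V_0$ acts non-trivially on $V$. This yields a chief factor of $G/D$ isomorphic to $\operatorname{Hom}(V/W,W)$, contrary to \eqref{eq:fix}.

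So $V$ is irreducible. Up to sign, the $r_i$ are reflections whose roots form a basis. In their Cartan matrix, $c_{02}=c_{20}=0$, and the other entries are non-zero by irreducibility. Such a matrix is symmetrizable, so $G$ induces a subgroup of $\mathrm O(3,p)=\{\pm1\}\times\PGL(2,p)$. By irreducibility and Dickson's list, its projection to $\PGL(2,p)$ is $\A_4$, $\Sy_4$ or $\A_5$, or contains $\PSL(2,p)$. Its solvable radical therefore has order at most $48$. This proves the claim.

{\bf(3).} Let $o=\prod o_p$. Let $B$ be the product of the groups $D_p$ with $e_p\leqslant3$ and the groups $\Phi(D_p)$ with $e_p>3$. Then $|Z:B\cap K|$ divides $\prod_{e_p>3}p$. By Lemma~\ref{lem:cube} and the claim,
\begin{equation}\label{eq:D}
|D|=|B|\prod_{e_p>3}p^{e_p}\gtrsim|Z|^3\prod_{e_p>3}p^{e_p-3}\gtrsim|Z|^3o.
\end{equation}

The kernel of $G$ on $V_0$ induces a $p$-group on $D_p$, so it centralizes the chief factors of $G$ in $D_p$. Hence $x^o$ lies in the subgroup $Y\lhd G$ of elements that centralize all nonabelian chief factors and all chief factors in $F$. This subgroup is solvable, and for each prime $r$ its $r$-elements centralize $O_p$ for all $p\ne r$. So a minimal normal subgroup of $G/F$ inside $Y/F$ would have nilpotent preimage. Thus $Y=F$, and $|K:Z|\leqslant uwo$.

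Write $|K:Z|=k_1k_2$ with $k_1=|\wh F:F|$, so that $|G:\wh F|=d(G/\wh F)k_2^2$. By \eqref{eq:uw} and \eqref{eq:D},
\[|G|=|D|\,|F:D|\,k_1\,d(G/\wh F)\,k_2^2\gtrsim|Z|^3(uwo)(wk_1k_2^2)\geqslant|Z|^3|K:Z|^3=k^3.\qedhere\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:regular}]
We may assume that $k\geqslant3$. The automorphism group $G$ has order $2nk$, and has generators $r_0,r_1,r_2$ satisfying the relations of Proposition~\ref{prop:regular}. The group $K=\gen{r_1r_2}$ fixes a vertex $\alpha$, and is regular on its neighbours. So $K$ is core-free.

Let $N$ be the largest square normal subgroup, of order $m_0^2$. For each neighbour $\beta=\alpha^g$, we have $N=(N\cap K)(N\cap K^g)$. So the orbit $\alpha^N$ has size $m_0$, and consists of neighbours of $\beta$. Hence it consists of twins of $\alpha$, and $m_0\leqslant m$. Applying Proposition~\ref{prop:regular} to $G/N$ gives
\[(k/m_0)^3\leqslant C_\eps\,(2nk/m_0^2)\,(2n^2)^\eps,\]
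and the theorem follows.
\end{proof}

\begin{example}\label{ex:sharp}
Let $q$ be a prime power, and let $S$ be the subgroup of order $q+1$ of $\FF_{q^2}^\times$. Example~\ref{ex:ring} gives an orientably regular map with $n=q^2$ and $k=q+1$. It is regular, because $x\mapsto x^q$ inverts $\rho$ and centralizes $z$. The group is primitive on vertices, so the graph is twin-free. Thus the exponent $1/2$ cannot be lowered. \qed
\end{example}

\end{document}
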